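\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\length}{length}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
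\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{When general reductions determine the core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Corso, Polini and Ulrich proved, for certain residually $S_2$ ideals in
Cohen--Macaulay rings, that the core is a finite intersection of general minimal
reductions, is contracted from a universal reduction, and is compatible with flat
maps.

For an arbitrary ideal in an arbitrary Noetherian local ring with infinite residue
field, we show that one depth inequality is necessary and sufficient for these
statements to hold for the ideal and for all reductions of its flat extensions.
We verify the inequality in every characteristic under a weaker, optimal,
residual hypothesis, and for classes of ideals subject to no depth hypothesis.
We also prove that the core always lies in the universal reduction, and that the
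condition $G_\ell$ is necessary for strongly Cohen--Macaulay ideals and for
ideals of analytic deviation one in Gorenstein rings.

\medskip
\noindent\emph{Mathematics Subject Classification:} Primary 13A30, 13B22;
Secondary 13C40, 13H10.
\end{abstract}

\section{Introduction}

A \emph{reduction} of an ideal $I$ is a subideal $J$ such that $I^{r+1}=JI^r$ for
some $r$. Reductions retain the asymptotic behavior of $I$ and need few
generators. Over a Noetherian local ring $(R,\m)$ with infinite residue field
$k$, the minimal ones are generated by $\ell=\ell(I)$ elements, where $\ell$ is
the analytic spread, and $\ell$ general elements of $I$ generate one. No
reduction is distinguished, however. Their intersection, the \emph{core} of $I$,
was introduced by Rees and Sally \cite{RS} and related to adjoint ideals by
Huneke and Swanson \cite{HS}. Since general reductions are the ones that can be
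computed, one wants to know when the special ones contribute nothing to the core.

Write $I=(f_1,\dots,f_n)$. Let $\cB$ be the ideal of $T=R[X_{jl}]$ generated by
the $\ell$ generic combinations $\sum_jX_{jl}f_j$, and let $\cA=\cB T_{\m T}$ be
the universal reduction. We say that $I$ has a \emph{generic core} if
\begin{enumerate}
\item[(1)] $\core(I)$ is the intersection of finitely many general minimal
reductions;
\item[(2)] $\core(I)=\cA\cap R$;
\item[(3)] $\core(IR')=\core(I)R'$ for every flat Noetherian $R$-algebra $R'$.
\end{enumerate}
Corso, Polini and Ulrich \cite[4.5, 4.7, 4.8]{CPU} proved (1) when $R$ is
Cohen--Macaulay and $I$ is $G_\ell$ and weakly $(\ell-1)$-residually $S_2$. They
proved (2) when the residual condition holds universally, and the equality in (3)
when, in addition, $R'$ is a local Cohen--Macaulay ring and $IR'$ satisfies the
same hypotheses. Their theorem enters into later descriptions of the core, such
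as those in \cite{PU} and \cite{FMPU}. Some hypothesis is needed. Statement (2)
fails in \cite[4.11]{CPU}, Huneke and Trung \cite{HT} showed that (3) can fail,
and Fouli and Morey \cite[4.8]{FM} found an edge ideal that satisfies $G_\ell$
but not (1).

This paper identifies the condition that governs the three statements. It is
\begin{equation}\tag{D}
\depth\,(T/\cB)_Q\ \ge\ \dim T_Q/(Q\cap R)T_Q
\quad\text{whenever $\cB_Q$ is a reduction of $IT_Q$,}
\end{equation}
where $Q$ ranges over the primes of $T$. With no assumption on $R$ or $I$, our
main result (Theorem~\ref{main}) states that
\begin{quote}
\emph{$I$ satisfies {\rm(D)} if and only if, for every flat map from $R$ to a
local ring $R'$, every reduction of $IR'$ has a generic core.}
\end{quote}
In residue characteristic zero this is also equivalent to the inclusion
$(a_1,\dots,a_{\ell-1}):a_\ell\subset J:IR'$ for all reductions
$J=(a_1,\dots,a_\ell)$ of all the ideals $IR'$. For $\m$-primary ideals and
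algebraically closed $k$, it means that all minimal reductions have the same
colength (Corollary~\ref{primary}). One half of (2) needs no hypothesis at all:
$\core(I)\subset\cA\cap R$ for every ideal (Theorem~\ref{half}). This settles
question (iii) of \cite{CPU}, to which \cite{HT} gave a partial answer.

In every characteristic, (D) follows from a single equality of colon ideals
(Theorem~\ref{colon}). We deduce that the following ideals have a generic core
(Corollary~\ref{primary} and Theorem~\ref{classes}):
\begin{enumerate}
\item[(a)] ideals in Cohen--Macaulay rings that are $G_\ell$ and weakly
$(\ell-2)$-residually $S_2$, including all generically complete intersection
ideals of analytic deviation one;
\item[(b)] ideals of grade $\ell$ in any Noetherian local ring;
\item[(c)] the ideals $\m^rL$ and $L\cap\m^r$ for $r\gg0$, where $R$ is
Cohen--Macaulay and $L$ is any ideal that is locally a complete intersection of
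constant positive height on the punctured spectrum;
\item[(d)] $\m$-primary ideals in Buchsbaum rings, and $\m$-primary ideals inside
a high power of $\m$ in generalized Cohen--Macaulay rings.
\end{enumerate}
Class (a) contains the class of \cite{CPU}. The residual condition is lowered by
one step and is no longer required universally, and nothing is asked of $R'$ or
$IR'$ in (3). In (c) the depths of $L$ and its powers are unrestricted.

The hypotheses in (a) cannot be relaxed. For each $\ell\ge4$, all of (1), (2) and
(3) fail for an ideal in a regular ring that is $G_\ell$ and weakly
$(\ell-3)$-residually $S_2$ (Example~\ref{sharp}). In a Gorenstein ring, an ideal
that is strongly Cohen--Macaulay or has analytic deviation one has a generic core
\emph{if and only if} it satisfies $G_\ell$ (Theorem~\ref{converse}).

The multiplicity estimates of \cite{CPU} are replaced here by a study of the
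associated primes of $\cB$. From \cite[4.2]{CPU} we borrow the device of changing
one generator of a reduction at a time. The open set of primes at which $\cB$ is
a reduction is used in \cite{HT}, where the graded core is also computed under
the assumption that the Hilbert function of minimal reductions is constant. Our
colon condition is modeled on the weak sequences of Buchsbaum theory \cite{SV}.
Koszul complexes on a blowup are a standard tool for Brian\c con--Skoda theorems
and cores \cite{HyS}, and related complexes are used for residual intersections
in \cite{CNT}.

One question remains. The equivalence with (D) concerns $I$ together with the
reductions of its flat extensions. We characterize when $I$ alone has a generic
core only for the classes in Theorem~\ref{converse}.

\section{Definitions and preliminaries}

All rings are Noetherian. Throughout, $(R,\m,k)$ is local with $k$ infinite, and
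$I=(f_1,\dots,f_n)\subset\m$ has height $g$ and analytic spread $\ell\ge1$. (For
$\ell=0$ both the core and $\cA$ are zero.) A \emph{flat extension} of $R$ is a
local ring $(R',\m')$ with a flat, not necessarily local, map $R\to R'$. Its
residue field is automatically infinite. The zero module has infinite depth, and
regular sequences are allowed to have zero quotient.

The ideal $I$ satisfies $G_s$ if $\mu(I_\p)\le\hgt\p$ for all $\p\in V(I)$ with
$\hgt\p<s$. A proper ideal $K=\fa:I$, with $\fa\subset I$ generated by $i$
elements, is an \emph{$i$-residual intersection} if $\hgt K\ge i\ge g$. It is
\emph{geometric} if moreover $\hgt(I+K)>i$. One calls $I$ \emph{weakly
$s$-residually $S_2$} if $R/K$ satisfies $S_2$ for all geometric $i$-residual
intersections $K$ with $i\le s$. This is vacuous for $s<g$. An ideal is
\emph{strongly Cohen--Macaulay} if its Koszul homology modules are
Cohen--Macaulay. We quote the following facts from \cite{CEU}; see also
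\cite[Sect.~2]{CPU}.

\begin{lemma}\label{quoted}
Let $R$ be Cohen--Macaulay and let $I$ satisfy $G_s$.
\begin{enumerate}
\item[(a)] If $I$ is weakly $(s-1)$-residually $S_2$, its $s$-residual
intersections are unmixed of height $s$.
\item[(b)] If $I$ is weakly $(s-2)$-residually $S_2$, $\p\in V(I)$ and
$\mu(I_\p)\le s$, then $I_\p$ is generated by a $d$-sequence. In particular it
has no proper reduction.
\item[(c)] $I$ is weakly $s$-residually $S_2$ if it is strongly Cohen--Macaulay,
or if $R$ is Gorenstein and $\Ext^{g+j}_R(R/I^j,R)=0$ for $1\le j\le s-g+1$.
\end{enumerate}
\end{lemma}

Let $X=(X_{jl})$ be an $n\times\ell$ matrix of variables and put $N=n\ell$. Set
\[
T=R[X],\quad S=R(X)=T_{\m T},\quad b_l=\sum_jX_{jl}f_j,\quad
\cB=(b_1,\dots,b_\ell),\quad \cA=\cB S.
\]
For a matrix $\lambda$ over an $R$-algebra $R'$, let $J_\lambda\subset IR'$ be
the ideal obtained from $\cB$ by setting $X=\lambda$. With $t$ independent
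matrices of variables $X^{(1)},\dots,X^{(t)}$ we similarly obtain rings $T_t$,
$S_t$ and ideals $\cB_i$, $\cA_i$.

A property holds for \emph{general} $\lambda\in R^N$ if it holds for all
$\lambda$ whose residue lies in some dense open subset of $k^N$. The same
convention applies to $t$-tuples. For minimal generators $f_j$, this gives the
general ideals of \cite{CPU}, because the map from matrices of rank $\ell$ to the
Grassmannian is a locally trivial $GL_\ell$-bundle. Neither statement (1) nor the
ideal $\cA\cap R$ depends on the generators chosen. We write $\gamma(I)$ for the
least number of minimal reductions whose intersection is $\core(I)$.

Let $U\subset\Spec T$ be the open set of primes $Q$ such that $\cB_Q$ is a
reduction of $IT_Q$.

\begin{lemma}\label{locus}
Let $R'$ be a flat extension of $R$, let $\lambda\in R'^N$, and let $Q\subset T$
be the preimage of $\m'$ under $X\mapsto\lambda$. Then $J_\lambda$ is a reduction
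of $IR'$ if and only if $Q\in U$. In particular $\m T\in U$, and $J_\lambda$ is a
minimal reduction of $I$ for general $\lambda\in R^N$.
\end{lemma}
\begin{proof}
Flatness gives $(I^{r+1}T/\cB I^r)\otimes_TR'\cong I^{r+1}R'/J_\lambda I^r$, so
the equivalence follows from Nakayama's Lemma. Since $I$ has an $\ell$-generated
reduction, $U$ meets $V(\m T)$. This gives the last assertions.
\end{proof}

\begin{lemma}\label{general}
Let $M$ and $W$ be finitely generated $R$-modules and $X$ any finite set of
variables.
\begin{enumerate}
\item[(a)] If $0\ne P\in W[X]$, then $P(\lambda)\neq0$ for general $\lambda$. In
particular, for $\p\in\Spec R$, a nonzero polynomial over $k(\p)$ does not vanish
at a general $\lambda$.
\item[(b)] If an $R[X]$-linear map $M[X]\to W[X]$ is injective, so is its
specialization $M\to W$ at a general $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose $r$ maximal with $P\in\m^rW[X]$. The image of $P$ in
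$(\m^rW/\m^{r+1}W)[X]$ is a nonzero polynomial with coefficients in a $k$-vector
space, and its value at $\lambda$ depends only on the residue of $\lambda$. For
the second assertion, clear denominators and take $W=R/\p$.

(b) For each associated prime $\p$ of $M$, apply
$\operatorname{Hom}_R(R/\p,-)_\p$. The result is an injective map of finite free
$k(\p)[X]$-modules, so it has a nonzero maximal minor. By (a), a general
specialization is injective on the socle of $M_\p$ for each of these finitely
many $\p$. Its kernel then has no associated prime.
\end{proof}

\begin{lemma}\label{annihilator}
If every associated prime of an ideal $\mathcal Q\subset T$ is extended from $R$,
then $\mathcal Q=\ann_TP$ for some finitely generated $R$-module $W$ and some
$P\in W[X]$.
\end{lemma}
\begin{proof}
By taking direct sums we may assume that $\mathcal Q$ is $\p T$-primary. Choose
$r$ with $\p^r\subset\mathcal Q$. Let $\omega$ be the injective hull of the
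residue field of the Artinian ring $A=R_\p/\p^rR_\p$. The map $A\to A(X)$ is flat
and local, and its closed fiber is a field. Hence $\omega\otimes_AA(X)$ is the
injective hull of the residue field of $A(X)$ \cite[3.3.14]{BH}. Therefore
$(T/\mathcal Q)_{\p T}$ embeds in some $\omega^e\otimes_AA(X)$. After
multiplication by a unit, the image of $1$ is a polynomial $P$ with coefficients
in $\omega^e$. Let $W$ be the $R$-module they generate. Elements outside $\p T$
are regular on $W[X]$, so $\ann_TP=\mathcal QT_{\p T}\cap T=\mathcal Q$.
\end{proof}

\section{A criterion for genericity}

We begin with the inclusion that holds for every ideal.

\begin{theorem}\label{half}
An element of $R$ belongs to $\cA$ if and only if it belongs to $J_\lambda$ for
general $\lambda$. In particular $\core(I)\subset\cA\cap R$.
\end{theorem}
\begin{proof}
If $x\in\cA$, then $hx\in\cB$ for some $h\notin\m T$, and $x\in J_\lambda$
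whenever $h(\lambda)$ is a unit. If $x\notin\cA$, then by Krull's theorem $x$
lies outside $\mathcal Q=(\cA+\m^rS)\cap T$ for some $r$. This ideal is
$\m T$-primary, so $\mathcal Q=\ann_TP$ by Lemma~\ref{annihilator}. Now
$J_\lambda P(\lambda)=0$ for every $\lambda$, whereas $xP(\lambda)\neq0$ for
general $\lambda$ by Lemma~\ref{general}. Thus $x\notin J_\lambda$ for general
$\lambda$.
\end{proof}

\begin{definition}
For $Q\in\Spec T$ with $Q\cap R=\q$, put $c(Q)=\dim T_Q/\q T_Q$. We say that $I$
satisfies (D) if $\depth\,(T/\cB)_Q\ge c(Q)$ for every $Q\in U$.
\end{definition}

A \emph{test pair} $(R',\lambda)$ consists of a flat extension $R'$ and a matrix
$\lambda\in R'^N$ such that $J_\lambda$ is a reduction of $IR'$. For such a pair
we write
\[
Z=X-\lambda,\qquad a_l=\sum_j\lambda_{jl}f_j,\qquad
M_\lambda=(R'[X]/\cB R'[X])_{(\m',Z)} .
\]
Thus $b_l=a_l+\sum_jZ_{jl}f_j$. We call the pair \emph{regular} if the $N$
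entries of $Z$ form a regular sequence on $M_\lambda$. Over a local ring, regular
and quasi-regular sequences coincide \cite[16.2, 16.3]{Ma}. So the pair is
regular exactly when, for every $m$,
\begin{equation}\label{forms}
\text{each form of degree $m$ in $Z$ that lies in $\cB R'[Z]+(Z)^{m+1}$ has its
coefficients in $J_\lambda$.}
\end{equation}

\begin{lemma}\label{pairs}
$I$ satisfies {\rm(D)} if and only if every test pair is regular. To obtain the
inequality at a given $Q\in U$, it suffices to consider pairs with
$\m'\cap R=Q\cap R$.
\end{lemma}
\begin{proof}
Let $(R',\lambda)$ be a test pair and $\p'\in\Spec R'$. Put
$Q'=(\p',Z)\subset R'[X]$, $Q=Q'\cap T$ and $\q=Q\cap R$. Then $Q\in U$ by
Lemma~\ref{locus}. The map $T_Q\to R'[X]_{Q'}$ is flat and local. Modulo $\q$,
its source is regular of dimension $c(Q)$ and its target has depth
$N+\depth R'_{\p'}/\q R'_{\p'}$. Two applications of the depth formula for flat
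maps \cite[1.2.16]{BH} give
\begin{equation}\label{depths}
\depth\,(M_\lambda)_{Q'}=\depth\,(T/\cB)_Q-c(Q)+N+\depth R'_{\p'}/\q R'_{\p'}.
\end{equation}
Under (D) the left side is at least $N$ for every $\p'$. Hence $(Z)$ has grade at
least $N$ on $M_\lambda$, and the pair is regular.

Conversely, let $Q\in U$ and $\q=Q\cap R$. Lift a regular system of parameters of
$T_Q/\q T_Q$ to $T_Q$, and let $R'$ be the quotient of $T_Q$ by these elements.
Then $R'$ is flat over $R$ \cite[Corollary to 22.5]{Ma} and $\m'=\q R'$. If
$\lambda$ is the image of $X$, then $(R',\lambda)$ is a test pair. If it is
regular, \eqref{depths} with $\p'=\m'$ yields $\depth\,(T/\cB)_Q\ge c(Q)$.
\end{proof}

\begin{theorem}\label{direct}
If $I$ satisfies {\rm(D)}, then $I$ has a generic core. Moreover, the following
are equivalent for an integer $t\ge1$:
\begin{enumerate}
\item[(i)] $t\ge\gamma(I)$;
\item[(ii)] $\cA_1\cap\dots\cap\cA_t=\core(I)S_t$;
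\item[(iii)] $\core(I)$ is the intersection of $t$ general minimal reductions.
\end{enumerate}
\end{theorem}
\begin{proof}
By (D), an associated prime $Q\in U$ of $\cB$ has $c(Q)=0$. So it is extended
from $R$ and lies in $\m T$. Conversely, every prime inside $\m T$ belongs to
$U$. Hence $\cB^*=\cA\cap T$ has only extended associated primes, and
$\cB^*_Q=\cB_Q$ for all $Q\in U$. By Lemma~\ref{annihilator} we can write
$\cB^*=\ann_TP$ with $P\in W[X]$. We may assume that the coefficients of $P$
generate $W$. Put $C=\cA\cap R=\ann_RW$.

Since $C\subset\cB_Q$ for every $Q\in U$, Lemma~\ref{locus} shows that
$CR'\subset J_\lambda$ for every test pair. Now let $R'$ be any flat $R$-algebra.
Locally on $\Spec R'$, each reduction of $IR'$ contains one generated by $\ell$
elements. Therefore
\begin{equation}\label{lower}
CR'\subset\core(IR').
\end{equation}
Together with Theorem~\ref{half} this gives $\core(I)=C$, which is (2).

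Consider the values $P(\lambda)$ for which $J_\lambda$ is a reduction of $I$.
They generate $W$, as one sees by applying Lemma~\ref{general}(a) modulo the
submodule they generate. Choose finitely many $P(\lambda_i)$ that generate $W$.
As $J_{\lambda_i}P(\lambda_i)=0$, we obtain $\bigcap_iJ_{\lambda_i}=C$. Thus
$\gamma(I)<\infty$. By flatness, $\core(IR')\subset\bigcap_iJ_{\lambda_i}R'=CR'$.
With \eqref{lower} this proves (3). It remains to prove the equivalences, which
then give (1). The implication (iii)$\Rightarrow$(i) is clear.

(i)$\Rightarrow$(ii). Write $C=J_{\lambda_1}\cap\dots\cap J_{\lambda_t}$ with
minimal reductions $J_{\lambda_i}$. Let $\underline z$ be the sequence of entries
of the matrices $X^{(i)}-\lambda_i$, and let $D$ be the localization of $T_t$ at
$(\m,\underline z)$. The natural map
\[
\psi\colon D/CD\longrightarrow\bigoplus_{i=1}^tD/\cB_iD
\]
is injective modulo $\underline z$. By Lemma~\ref{pairs}, $\underline z$ is
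regular on the target. If a map is injective modulo an element $z$ that is
regular on its target, then its kernel equals $z$ times itself. So Nakayama's
Lemma and induction on the length of $\underline z$ show that $\psi$ is
injective. Localizing at $\m T_t$ gives (ii).

(ii)$\Rightarrow$(iii). Consider the $T_t$-linear map $T_t/CT_t\to W^t\otimes_RT_t$
that sends $1$ to $(P(X^{(1)}),\dots,P(X^{(t)}))$. By (ii) it is injective after
localization at $\m T_t$. All associated primes of its source lie in $\m T_t$, so
it is injective. For general $\lambda_1,\dots,\lambda_t$,
Lemma~\ref{general}(b) now gives
$\bigcap_iJ_{\lambda_i}\subset\bigcap_i\ann_RP(\lambda_i)=C$.
\end{proof}

We can now prove the main result. The unit ideal is regarded as having a generic
core.

\begin{theorem}\label{main}
The following are equivalent:
\begin{enumerate}
\item[(a)] $I$ satisfies {\rm(D)};
\item[(b)] for every flat extension $R'$, every reduction of $IR'$ has a generic
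core.
\end{enumerate}
They imply the next condition, and are equivalent to it if $k$ has characteristic
zero:
\begin{enumerate}
\item[(c)] for every flat extension $R'$ and every reduction
$J=(a_1,\dots,a_\ell)$ of $IR'$, one has
$(a_1,\dots,a_{\ell-1}):a_\ell\subset J:IR'$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(c). Write $J=J_\lambda$. If $\sum_lr_la_l=0$, then
$\sum_lr_lb_l=\sum_{j,l}r_lf_jZ_{jl}$ is a linear form in $\cB R'[Z]$. By
\eqref{forms}, $r_\ell f_j\in J$ for all $j$.

(a)$\Rightarrow$(b). Let $H$ be a reduction of $IR'\ne R'$. Suppose first that
$\ell(H)<\ell$. Taking $a_\ell=0$ in (c), we see that neither $IR'$ nor any flat
extension of it has a proper reduction. So $H=IR'$, and (1), (2), (3) are trivial.

Now suppose $\ell(H)=\ell$. By Lemma~\ref{pairs} and Theorem~\ref{direct}, it
suffices to show that every test pair $(R'',\nu)$ for $H$ is regular. Let $X'$ be
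the matrix of variables for $H$. The generic ideal of $H$ is obtained from $\cB$
by a substitution $X=AX'$, where $A$ is a matrix over $R'$. Then $(R'',A\nu)$ is
a test pair for $I$. Hence $X'-\nu,\,X-A\nu$ is a regular sequence on
$R''[X,X']/(\cB)$, localized at the maximal ideal that contains this sequence.
The sequence $X-AX',\,X'-\nu$ has the same length and generates the same ideal,
so it is regular too. Thus $X'-\nu$ is regular modulo $X-AX'$, as required.

(b)$\Rightarrow$(a). Let $Q\in U$ and $\q=Q\cap R$. We may assume $I\subset\q$,
since otherwise $(T/\cB)_Q=0$.

Suppose first that $\ell(I_\q)<\ell$. By Lemma~\ref{general}(a), a general
minimal reduction $J$ of $I$ has $\mu(J_\q)\ge\min\{\ell,\mu(I_\q)\}$. Since
$\core(J)=J$, statement (3) for $J$ gives $\core(J_\q)=J_\q$. Therefore
$\mu(J_\q)=\ell(J_\q)=\ell(I_\q)<\ell$, and so $\mu(I_\q)=\ell(I_\q)$. It follows
that $IT_Q$ has no proper reduction. Hence $(T/\cB)_Q=(T/IT)_Q$, which has depth
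at least $c(Q)$.

Now suppose $\ell(I_\q)=\ell$. By Lemma~\ref{pairs} we must verify \eqref{forms}
for a test pair $(R',\lambda)$ with $\m'\cap R=\q$. Let
$\omega=\sum_\beta\omega_\beta Z^\beta$ be a form of degree $m\ge1$ in
$\cB R'[Z]+(Z)^{m+1}$. Put
\[
R''=R'[\epsilon_1,\dots,\epsilon_N]/(\epsilon_1^{m+1},\dots,\epsilon_N^{m+1}),
\qquad \sigma=(\epsilon_1\cdots\epsilon_N)^m,\qquad
H=J_\lambda R''+(\epsilon_1,\dots,\epsilon_N)IR''.
\]
Then $H$ is a reduction of $IR''$ of analytic spread $\ell$, and $J_\lambda R''$
is a reduction of $H$.

Form the universal reduction $\cA_H$ of $H$ from the generators $a_l$ and
$\epsilon_if_j$. It is an ideal of the graded ring
$S''=R_0[\epsilon]/(\epsilon_1^{m+1},\dots,\epsilon_N^{m+1})$, where $R_0$ is
obtained from $R'$ by adjoining the generic coefficients and localizing.
Multiply its generators by the inverse of the $\ell\times\ell$ matrix of
coefficients of the $a_l$. This shows that $\cA_H$ is generated by elements
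\[
a_l+\sum_j\xi_{jl}f_j,\qquad 1\le l\le\ell,
\]
where the $\xi_{jl}$ are $N$ linear forms in the $\epsilon_i$. The coefficients
of these forms have algebraically independent residues, so the $\xi_{jl}$ are an
$R_0$-basis of $S''_1$. Consequently the monomials $\xi^\beta$ of degree $m$ are
a basis of $S''_m$. Substituting $Z=\xi$ gives
$\omega(\xi)\in\cA_H+(\epsilon)^{m+1}$.

Fix a multi-index $\alpha$ of degree $m$. The multiplication
$S''_m\times S''_{Nm-m}\to R_0\sigma$ is a perfect pairing. So there is
$\theta\in S''_{Nm-m}$ with $\theta\xi^\alpha=\sigma$ and $\theta\xi^\beta=0$ for
all other $\beta$ of degree $m$. Also $\theta(\epsilon)^{m+1}=0$. Using (2) for
$H$, we obtain
\[
\omega_\alpha\sigma=\theta\,\omega(\xi)\in\cA_H\cap R''=\core(H)\subset
J_\lambda R''.
\]
Since $\sigma$ is part of an $R'$-basis of $R''$, we conclude that
$\omega_\alpha\in J_\lambda$.

(c)$\Rightarrow$(a) in characteristic zero. We prove \eqref{forms} by induction
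on $m$, the case $m=0$ being clear. Let $\omega\equiv\sum_lr_lb_l$ modulo
$(Z)^{m+1}$ be a form of degree $m\ge1$. In the flat extension $R'[Z]/(Z)^m$ the
$b_l$ generate a reduction and satisfy $\sum_lr_lb_l=0$. Applying (c) to all
orderings of the $b_l$ gives $r_lf_j\in\cB R'[Z]+(Z)^m$ for all $j,l$. On the
other hand,
\[
\partial\omega/\partial Z_{jl}\equiv r_lf_j\pmod{\cB R'[Z]+(Z)^m}.
\]
By induction, all partial derivatives of $\omega$ have their coefficients in
$J_\lambda$. Euler's formula shows that the same holds for $\omega$.
\end{proof}

For $\m$-primary ideals the criterion is numerical. Let $R\to\widetilde R$ be a
flat local map such that $\m\widetilde R$ is the maximal ideal and the residue
field is an algebraic closure of $k$. Such a map always exists.

\begin{corollary}\label{primary}
An $\m$-primary ideal $I$ satisfies {\rm(D)} if and only if all minimal
reductions of $I\widetilde R$ have the same colength. This holds if $R$ is
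Buchsbaum. It also holds if $R$ is generalized Cohen--Macaulay and $I\subset\m^r$,
where $r$ depends only on $R$.
\end{corollary}
\begin{proof}
On $U$ the support of $T/\cB$ is $V(\m T)$. So (D) says that $T/\cB$ is
Cohen--Macaulay at the primes of $U$, and this can be checked at the maximal
ideals of $T$ in $U\cap V(\m T)$. Each of these comes from a test pair
$(\widetilde R,\lambda)$. By \eqref{depths}, (D) holds if and only if all the
corresponding modules $M_\lambda$ are Cohen--Macaulay.

Now $Z$ is a system of parameters of $M_\lambda$, and the associativity formula
gives $e(Z;M_\lambda)=\length S/\cA$. Hence
$\length\widetilde R/J_\lambda\ge\length S/\cA$, with equality exactly when
$M_\lambda$ is Cohen--Macaulay. Equality holds for general $\lambda$, since
$M_\lambda$ then has a finite filtration whose factors are
$M_\lambda/\m M_\lambda$, a regular local ring. This proves the equivalence.

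The Buchsbaum property passes to $\widetilde R$ by the surjectivity criterion
\cite[Ch.~I]{SV}, and so does finiteness of the lower local cohomology. In a
Buchsbaum ring, colength minus multiplicity is the same for all parameter ideals.
In a generalized Cohen--Macaulay ring this is true for the parameter ideals in a
high power of the maximal ideal \cite[Appendix]{SV}. Finally, all reductions of
$I\widetilde R$ have the same multiplicity.
\end{proof}

\section{Residual intersections and the blowup}

Let $\pi\colon Y\to\Spec R$ be the blowup of $I$, with exceptional divisor $E$
and $\cO(1)=I\cO_Y$. We view elements of $I$ as sections of $\cO(1)$. A sequence
in $I$ is \emph{superficial on} an open set $V\subset Y$ if these sections form a
regular sequence on both $V$ and $V\cap E$. It is \emph{superficial} if $V=Y$.

We use two standard observations. First, a local equation of $E$ is regular on
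the zero scheme of such a sequence, because regular sequences in a local ring can
be permuted. Second, the sequence can be extended by an element of any ideal
$\fa\subset I$ that generates $\cO(1)$ on $V$. Indeed, one has to avoid finitely
many associated points. Each of them excludes a proper submodule of $\fa$, and
$k$ is infinite.

\begin{theorem}\label{colon}
Assume that $\fc:I^2R'=\fc:IR'$ for every flat extension $R'$ and every ideal
$\fc$ generated by a superficial sequence of length $\ell-1$ for $IR'$. Then $I$
satisfies {\rm(D)}.
\end{theorem}
\begin{proof}
We show that every test pair $(R',\lambda)$ is regular. We may assume
$IR'\neq R'$. Regularity is not affected by multiplying $X$ and $\lambda$ on the
right by an element of $GL_\ell(R')$. Choosing the generators $a_l$ of
$J_\lambda$ successively as above, we may therefore assume that every subsequence
of $a_1,\dots,a_\ell$ is superficial.

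Let $Z_l$ be the $l$-th column of $Z$. Let $D_i$ be the localization of
$R'[Z_{i+1},\dots,Z_\ell]$ at $(\m',Z_{i+1},\dots,Z_\ell)$, and put
\[
M_i=D_i/(a_1,\dots,a_i,b_{i+1},\dots,b_\ell).
\]
Then $M_0=M_\lambda$ and $M_{i-1}/(Z_i)M_{i-1}=M_i$. So it suffices to prove that
$Z_i$ is regular on $M_{i-1}$ for each $i$.

The sequence $a_1,\dots,a_{i-1},b_{i+1},\dots,b_\ell$ is superficial for $ID_i$.
To see this, work at a closed point of the blowup of $ID_i$ or of its exceptional
divisor. There $Z_{i+1},\dots,Z_\ell$ is a regular sequence in the maximal ideal,
and modulo it the given sequence becomes $a_1,\dots,a_{i-1},a_{i+1},\dots,a_\ell$.
The claim follows by permuting regular sequences.

Let $\fc\subset D_i$ be the ideal this sequence generates. By assumption,
$K=\fc:ID_i$ equals $\fc:(ID_i)^\infty$, so no associated prime of $K$ contains
$I$. By Lemma~\ref{locus}, $(\fc,a_i)$ is a reduction of $ID_i$. Hence $a_i$ is
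regular on $D_i/K$. Thus $Z_i,b_i$ is a regular sequence on $D_{i-1}/KD_{i-1}$,
and so is $b_i,Z_i$. In particular, in $D_{i-1}$ we have
\[
(\fc,b_i)\cap KD_{i-1}=\fc D_{i-1}+b_iKD_{i-1}=\fc D_{i-1}.
\]
This gives an exact sequence
\[
0\to(K/\fc)\otimes_{D_i}D_{i-1}\longrightarrow M_{i-1}\longrightarrow
D_{i-1}/(K,b_i)\to0 .
\]
The sequence $Z_i$ is regular on both outer modules, hence on $M_{i-1}$.
\end{proof}

We verify the colon condition by means of cohomology. For a locally closed
subscheme $V\subset Y$, set
\[
C^0(V)=\operatorname{coker}\bigl(R\to H^0(V,\cO_V)\bigr),\qquad
C^j(V)=H^j(V,\cO_V(-j))\quad(j\ge1).
\]
The formation of these modules commutes with flat base change.

\begin{lemma}\label{koszul}
Let $V\subset Y$ be open. Let $L\supset I$ be an ideal such that
$L\cO_V=I\cO_V$ and $L\to H^0(V,\cO(1))$ is injective. Put
$\fb_i=\prod_{j=0}^{i-1}\ann C^j(V)$. If $\fa$ is generated by a sequence of
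length $i$ that is superficial on $V$, then
\[
\fb_i\,\bigl(L\cap(\fa:I^\infty)\bigr)\subset\fa .
\]
The same holds after any flat base change. In particular, if
$I\subset\fb_{\ell-1}L$, then $I$ satisfies {\rm(D)}.
\end{lemma}
\begin{proof}
Let $\mathcal Z_0\subset\cO_V(1)$ be the subsheaf generated by the sequence. The
Koszul complex breaks into exact sequences
\[
0\to\mathcal Z_{j+1}\longrightarrow\cO_V(-j)^{\binom i{j+1}}\longrightarrow
\mathcal Z_j\to0\qquad(0\le j<i),
\]
with $\mathcal Z_i=0$. By descending induction, $H^j(V,\mathcal Z_j)$ is
annihilated by $\prod_{e=j}^{i-1}\ann C^e(V)$ for $j\ge1$. Hence $\fb_i$
multiplies $H^0(V,\mathcal Z_0)$ into the image of $\fa$.

Let $x\in L\cap(\fa:I^\infty)$. The image of $x$ in $\cO_V(1)/\mathcal Z_0$ is
annihilated by a power of $I$. It vanishes, because a local equation of $E$ is
regular on this sheaf. So $x$ defines a section of $\mathcal Z_0$, and the
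injectivity assumption gives $\fb_ix\subset\fa$.

All the hypotheses persist under flat base change. If $I\subset\fb_{\ell-1}L$ and
$\fc$ is as in Theorem~\ref{colon}, then
$I(\fc:I^\infty)\subset\fb_{\ell-1}L(\fc:I^\infty)\subset\fc$ in $R'$. So that
theorem applies.
\end{proof}

The next result converts a condition on the residual intersections in $R$ into
one that is preserved by flat maps. This is why no universal hypothesis is needed.

\begin{proposition}\label{vanishing}
Let $R$ be Cohen--Macaulay, and let $I$ be $G_\ell$ and weakly
$(\ell-2)$-residually $S_2$. Put $F=\Fitt_\ell(I)$, $\Omega=\Spec R\setminus V(F)$
and $V=\pi^{-1}(\Omega)$. Then $I\to H^0(V,\cO(1))$ is injective, and $C^j(V)=0$
for $0\le j\le\ell-2$.
\end{proposition}
\begin{proof}
By $G_\ell$ we have $\hgt F\ge\ell$. Also $V(F)\subset V(I)$. At a minimal prime
$\p$ of $R$, either $I_\p=0$ or $\pi$ is an isomorphism. Since $R$ has no
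embedded primes, the injectivity follows.

Let $a_1,\dots,a_i$ be superficial on $V$, with zero scheme $V_i\subset V$, and
put $V_0=V$. For $i,j\ge1$, multiplication by $a_i$ gives an exact sequence
\begin{equation}\label{long}
C^{j-1}(V_{i-1})\to C^{j-1}(V_i)\xrightarrow{\ \delta\ }C^j(V_{i-1})
\xrightarrow{\ a_i\ }H^j(V_{i-1},\cO(1-j)).
\end{equation}

\emph{Step 1: every $C^j(V_i)$ is supported on $V(F)$.} Let $\p\in\Omega$. By
Lemma~\ref{quoted}(b), $I_\p$ is the unit ideal or is generated by a
$d$-sequence. The Rees algebra of an ideal generated by a $d$-sequence has
Castelnuovo--Mumford regularity zero \cite{Tr}. So $C^j(V)_\p=0$ for all $j\ge0$.
Now use \eqref{long} and induction on $i$.

\emph{Step 2: $C^0(V_i)=0$ for $i\le\ell-2$.} Put $\fa=(a_1,\dots,a_i)$,
$K=\fa:I$ and $K'=\fa:I^\infty$. Over $\Omega$, the map $\cO\to\pi_*\cO_{V_i}$ is
surjective by Step~1. Its kernel is given by $K'$, since $V_i$ has no associated
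point on $E$. Step~1 and Lemma~\ref{koszul} show that $K_\p=K'_\p$ for
$\p\in\Omega$. Therefore
\[
H^0(V_i,\cO)=H^0(\Omega,\widetilde{R/K}),
\]
and it suffices to show that $F$ has grade at least $2$ on $R/K$. We may assume
$K\ne R$.

Off $V(I)$ the $a_j$ form a regular sequence. So every associated prime of $K'$
has height $i$ and does not contain $I$. As $\hgt F\ge i+2$, it follows that
$\hgt K\ge i$ and $\hgt(I+K)>i$. If $i<g$, then $K=\fa$ is a complete
intersection. If $i\ge g$, then $K$ is a geometric $i$-residual intersection. In
both cases $R/K$ satisfies $S_2$, and $K$ is unmixed of height $i$ by
Lemma~\ref{quoted}(a). Thus $F$ has height at least $\ell-i\ge2$ in $R/K$, and
hence grade at least $2$.

\emph{Step 3.} Let $1\le s\le\ell-2$ and $\eta_0\in C^s(V)$. We construct a
sequence $a_1,\dots,a_s$ that is superficial on $V$, together with classes
$\eta_i\in C^{s-i}(V_i)$ such that $\delta(\eta_i)=\eta_{i-1}$. Given
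$\eta_{i-1}$, Step~1 provides $r$ with $F^r\eta_{i-1}=0$. The ideal $F^rI$
generates $\cO(1)$ on $V$, so we can choose $a_i\in F^rI$. Then the last map in
\eqref{long} annihilates $\eta_{i-1}$, and $\eta_i$ exists. At the end,
$\eta_s\in C^0(V_s)=0$ by Step~2. Hence $\eta_0=0$.
\end{proof}

\begin{theorem}\label{classes}
In each of the following cases $I$ satisfies {\rm(D)}, and so has a generic core.
\begin{enumerate}
\item[(a)] $R$ is Cohen--Macaulay, and $I$ is $G_\ell$ and weakly
$(\ell-2)$-residually $S_2$.
\item[(b)] $I$ has grade $\ell$.
\item[(c)] $R$ is Cohen--Macaulay of dimension $d$. There are an ideal $L$ and an
integer $h\ge1$ such that $L_\p$ is a complete intersection of height $h$ for all
$\p\in V(L)\setminus\{\m\}$, $I_\p=L_\p$ for all $\p\ne\m$, and
\[
I\subset\fb L,\qquad\text{where}\quad
\fb=\prod_{i=1}^{d-h-1}\ann\Ext^{h+i}_R(R/L^i,R).
\]
\end{enumerate}
For any $L$ as in {\rm(c)}, the ideal $\fb$ contains a power of $\m$. So {\rm(c)}
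applies to $\m^rL$ and $L\cap\m^r$ for all $r\gg0$.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{koszul}. For (a), take $L=I$ and use
Proposition~\ref{vanishing}. For (b), take $L=I$ and
$V=Y\setminus E\cong\Spec R\setminus V(I)$. Then $C^j(V)=H_I^{j+1}(R)=0$ for
$j\le\ell-2$, and the injectivity holds because $I$ has positive grade.

For (c), let $V$ be the preimage of the punctured spectrum $\Omega$. The
injectivity holds because no minimal prime of $R$ contains $L$. Over $\Omega$,
the map $\pi$ is the blowup of a regular immersion of codimension $h$. Its
relative dualizing sheaf is $\cO(1-h)$, and $\mathbf R\pi_*\cO(i)=\widetilde{L^i}$
for $i\ge1-h$, where $L^i=R$ for $i\le0$. For $j\ge0$, Grothendieck duality gives
\[
\mathbf R\pi_*\cO(-j)\cong\mathbf R\mathcal Hom(\widetilde{L^{j+1-h}},\cO_\Omega).
\]
Since $R$ has depth $d$, we obtain $H^j(V,\cO(-j))\cong\Ext^j_R(L^{j+1-h},R)$ for
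$j\le d-2$. In this range, $C^j(V)$ therefore vanishes for $j<h$ and equals
$\Ext_R^{j+1}(R/L^{j+1-h},R)$ for $j\ge h$. As $\ell\le d$, it follows that
$\fb\subset\fb_{\ell-1}$.

Finally, the modules $R/L^i$ have projective dimension at most $h$ on $\Omega$.
So $\fb$ contains a power of $\m$, and the last assertion follows from the
Artin--Rees Lemma.
\end{proof}

By Lemma~\ref{quoted}(c), in a Gorenstein ring part (a) requires only $G_\ell$
and the vanishing of $\Ext^{g+j}_R(R/I^j,R)$ for $1\le j\le\ell-g-1$. Thus no
vanishing is needed for $\ell=g+1$, and for $\ell=g+2$ it is enough that $R/I$ be
Cohen--Macaulay. A simple ideal covered by (a) but not by \cite{CPU} is
$(x,y)\cap(z,w)$ in $k[[x,y,z,w]]$. It has $\ell=3$, and its geometric link
$(x,w)\cap(y,z)$ does not satisfy $S_2$.

\section{Sharpness of the hypotheses}

Taking $a_\ell=0$ in Theorem~\ref{main}(c) shows that (D) implies $G_\ell$. For
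two large classes, $G_\ell$ is forced already by the genericity of the core of
$I$ itself. We use the following duality theorem of Chardin, Na\'eliton and Tran
\cite[Sect.~6]{CNT}. Let $I$ be a strongly Cohen--Macaulay ideal of height $g$ in
a Gorenstein local ring, let $K=\fa:I$ be an $s$-residual intersection, and put
$M=I/\fa$. Then $\Sym^{s-g+1}M$ is the canonical module of $R/K$, and the
multiplication $M\times\Sym^{s-g}M\to\Sym^{s-g+1}M$ is a perfect pairing, the
symmetric powers being taken over $R/K$.

\begin{theorem}\label{converse}
Let $R$ be Gorenstein, and assume that $I$ is strongly Cohen--Macaulay or that
$\ell\le g+1$. The following are equivalent:
\begin{enumerate}
\item[(a)] $I$ satisfies $G_\ell$;
\item[(b)] $I$ has a generic core;
\item[(c)] $\core(I)$ is the intersection of finitely many general minimal
reductions, and $\core(I_\p)=\core(I)_\p$ for every prime $\p$.
\end{enumerate}
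\end{theorem}
\begin{proof}
Lemma~\ref{quoted}(c) and Theorem~\ref{classes}(a) give (a)$\Rightarrow$(b), and
(b)$\Rightarrow$(c) is clear. Assume that (c) holds and (a) fails. Choose
$\p\in V(I)$ minimal such that $h=\hgt\p$ satisfies $h<\ell$ and $h<\mu(I_\p)$.
Then $I_\p$ satisfies $G_h$. It is strongly Cohen--Macaulay, because for
$\ell\le g+1$ it is primary to the maximal ideal of $R_\p$.

Let $\fa$ be an $h$-generated reduction of $I_\p$ and put $M=I_\p/\fa$. Then
$M\ne0$, and $M$ has finite length by Lemma~\ref{quoted}(b),(c). So $\fa:I_\p$ is
an $h$-residual intersection. We claim that
\begin{equation}\label{socle}
\operatorname{soc}M\subset R_\p c\qquad\text{for every }c\in M\setminus\p M.
\end{equation}
Put $e=h-\hgt I_\p$. Since $\Sym(M)\otimes k(\p)$ is a domain, an element
$y\in\Sym^eM$ with $cy=0$ lies in $\p\Sym^eM$. In terms of the perfect pairing,
this says $(R_\p c)^\perp\subset\p\Sym^eM=(\operatorname{soc}M)^\perp$. Matlis
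duality now gives \eqref{socle}.

Write $\core(I)=J_1\cap\dots\cap J_t$ with general minimal reductions $J_i$. By
Lemma~\ref{general}(a) we may assume two further things. The first $h$ generators
of $J_i$ generate a reduction $\fa_i$ of $I_\p$, and the first $h+1$ are linearly
independent in $I_\p/\p I_\p$. By (c), $\core(I_\p)=\bigcap_i(J_i)_\p$. So
$I_\p/\core(I_\p)$ has finite length, and it is nonzero because it maps onto
$I_\p/\fa_1$. Choose $x\in I_\p\setminus\core(I_\p)$ with
$\p x\subset\core(I_\p)$. Then $x$ maps into the socle of each $I_\p/\fa_i$. By
\eqref{socle}, $x\in(J_i)_\p$ for all $i$, a contradiction.
\end{proof}

We finish by showing that $\ell-2$ cannot be lowered in
Theorem~\ref{classes}(a), and that the inclusion $I\subset\fb L$ cannot be
omitted from Theorem~\ref{classes}(c).

\begin{example}\label{sharp}
Let $A$ be a polynomial ring over $k$ localized at the origin, and let $y,w$ and
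$u,v$ be two regular sequences in its maximal ideal. Let $R$ be
$A[x,z,t_1,\dots,t_m]$ localized at the origin, where $m\ge0$. Put
\[
I=(f_1,\dots,f_{m+5})=(xz,\ xw,\ yz,\ uyw,\ vyw,\ t_1,\dots,t_m),\qquad
\q=(x,y,z,w,t_1,\dots,t_m).
\]
A prime in $V(I)$ of height at most $m+3$ contains neither $\q$ nor
$(x,z,u,v,t_1,\dots,t_m)$. At such a prime, $I$ equals $(x,y,t_1,\dots,t_m)$ or
$(z,w,t_1,\dots,t_m)$. Thus $g=m+2$ and $I$ satisfies $G_{m+4}$.

Since $(xz,xw,yz):yw=(x,z)$, the syzygies of $I$ are generated by the Koszul
relations involving the $t_i$ together with
\begin{gather*}
wf_1=zf_2,\qquad yf_1=xf_3,\qquad vf_4=uf_5,\\
xf_4=uyf_2,\qquad xf_5=vyf_2,\qquad zf_4=uwf_3,\qquad zf_5=vwf_3 .
\end{gather*}

We next determine the variety of the special fiber ring, with coordinates $p_i$.
For this we may take $m=0$, as the $t_i$ only add variables. The equations
$f_1f_4=uf_2f_3$ and $f_1f_5=vf_2f_3$ show that the variety lies in
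$\{p_1=0\}\cup\{p_4=p_5=0\}$. Let $\alpha,\beta\in k^*$. The substitution
$x=\alpha y$, $z=\beta w$ maps $I$ onto $(yw)$ and shows that the variety
contains the point $(\alpha\beta:\alpha:\beta:0:0)$. The substitution
$x=\alpha uy$, $z=\beta uw$ maps $I$ onto $yw(u,v)$ and shows that it contains
the line of points $(0:\alpha p_4:\beta p_4:p_4:p_5)$. So the variety is the
whole union.

It follows that $\ell=m+4=g+2$. In particular $I$ is $G_\ell$ and weakly
$(\ell-3)$-residually $S_2$. The minimal reductions are the ideals
\[
J_p=\Bigl\{\sum c_if_i\ \Big|\ \sum c_ip_i=0\Bigr\},
\]
where $p\in R^{m+5}$, the entry $p_1$ is a unit, and $p_4$ or $p_5$ is a unit.
Evaluating the syzygies at $p$ gives
\begin{equation}\label{cyclic}
I/J_p\cong R/(\q,\ vp_4-up_5),\qquad f_i\mapsto p_i .
\end{equation}
For a general reduction all the $p_i$ are units. Let $J'$ be the reduction given
by $p_1=p_4=1$ and all other entries zero.

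(a) Take $A=k[u,v,w]_{(u,v,w)}$ and $y=v^2-u^3$. Then $R/\q$ is the local ring of
the cusp $u=\tau^2$, $v=\tau^3$, whose conductor is $\tau^2k[\tau]_{(\tau)}$. The
element $vp_4-up_5$ has order $2$ if $p_5$ is a unit, and order $3$ otherwise. By
\eqref{cyclic}, $u^2f_1$ lies in every general minimal reduction, hence in $\cA$
by Theorem~\ref{half}. It does not lie in $J'$, since $u^2\notin(\q,v)$. So (1)
and (2) fail. Moreover $u^3I\subset J_p$ for every $p$, so $\core(I)_\q=I_\q$.
But $I_\q=(xz,xw,yz,yw,t_1,\dots,t_m)$ has the proper reduction
$(xz,yw,xw+yz,t_1,\dots,t_m)$. So (3) fails as well.

(b) Take $m=0$, $A=k[y,u]_{(y,u)}$, $w=u^2$ and $v=y$. Then
$I=(xz,xu^2,yz,yu^3,y^2u^2)$ is a monomial ideal in four variables. On the
punctured spectrum it agrees with the locally complete intersection ideal
$L=(x,y)\cap(z,u^2)$. By \eqref{cyclic}, $uf_1$ lies in every general minimal
reduction but not in $J'$. So (1) and (2) fail.
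\end{example}

\begin{thebibliography}{FMPU}

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, revised
edition, Cambridge University Press, 1998.

\bibitem[CEU]{CEU} M. Chardin, D. Eisenbud and B. Ulrich, Hilbert functions,
residual intersections, and residually $S_2$ ideals, Compositio Math.
\textbf{125} (2001), 193--219.

\bibitem[CNT]{CNT} M. Chardin, J. Na\'eliton and Q. H. Tran, Cohen--Macaulayness
and canonical module of residual intersections, Trans. Amer. Math. Soc.
\textbf{372} (2019); arXiv:1701.08087.

\bibitem[CPU]{CPU} A. Corso, C. Polini and B. Ulrich, The structure of the core
of ideals, Math. Ann. \textbf{321} (2001), 89--105.

\bibitem[FMPU]{FMPU} L. Fouli, J. Monta\~no, C. Polini and B. Ulrich, The core of
monomial ideals, arXiv:2303.10486.

\bibitem[FM]{FM} L. Fouli and S. Morey, Minimal reductions and cores of edge
ideals, J. Algebra \textbf{364} (2012); arXiv:1012.5746.

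\bibitem[HS]{HS} C. Huneke and I. Swanson, Cores of ideals in $2$-dimensional
regular local rings, Michigan Math. J. \textbf{42} (1995), 193--208.

\bibitem[HT]{HT} C. Huneke and N. V. Trung, On the core of ideals, Compositio
Math. \textbf{141} (2005), 1--18.

\bibitem[HyS]{HyS} E. Hyry and K. E. Smith, On a non-vanishing conjecture of
Kawamata and the core of an ideal, Amer. J. Math. \textbf{125} (2003),
1349--1410.

\bibitem[Ma]{Ma} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge
University Press, 1986.

\bibitem[PU]{PU} C. Polini and B. Ulrich, A formula for the core of an ideal,
Math. Ann. \textbf{331} (2005), 487--503.

\bibitem[RS]{RS} D. Rees and J. D. Sally, General elements and joint reductions,
Michigan Math. J. \textbf{35} (1988), 241--254.

\bibitem[SV]{SV} J. St\"uckrad and W. Vogel, \emph{Buchsbaum Rings and
Applications}, Springer, 1986.

\bibitem[Tr]{Tr} N. V. Trung, The Castelnuovo regularity of the Rees algebra and
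the associated graded ring, Trans. Amer. Math. Soc. \textbf{350} (1998),
2813--2832.

\end{thebibliography}
\end{document}
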